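# A Short Proof of the Capacity Results for the Interference Channel with an Out-of-Band Relay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two source–destination pairs share a Gaussian interference channel (IC) and are helped by a relay that works in a separate band. Sahin, Simeone and Erkip introduced this IC with an out-of-band relay (IC-OBR). Their main result concerns four orthogonal relay links (Type-I). It gives the capacity region under a relay-to-destinations bottleneck, and the capacity region or sum capacity in an excess rate regime.

This paper gives a short, self-contained proof of that result. The converse cuts the network on either side of the relay and uses one linear estimate. Achievability uses one IC codebook per source, with no superposition and no Fourier–Motzkin elimination. The two bounds differ by a single explicit term, and the excess rate results follow by comparing them. The same argument also settles the source-to-relay bottleneck regime for every IC, and the strong interference regime for all relay link capacities. Two statements of the original paper need an extra hypothesis, and we determine exactly when they hold.

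The capacity results for a relay band made of a multiple access phase and a broadcast phase (Type-II) are then recovered as well.

## I. Introduction

A wireless device often carries several radios, so links that interfere in one band can get help from a relay in another. The relay may carry fresh data to the intended destination, which is called *signal relaying*. It may also tell a destination something about the interfering codeword, which is called *interference forwarding* [5]. Signal relaying alone is *separable*, in that the two bands carry independent information.

The IC-OBR of Sahin, Simeone and Erkip [1] isolates the choice between these uses. The main result of [1] is the Type-I characterization in [1, Props. 3–5]. If the relay's outgoing links are the bottleneck, separable signal relaying is optimal for every IC. If capacity is left over on a path from one source to the other destination, interference forwarding attains capacity in certain strong and mixed interference regimes. Conference versions appear in [2], [3], and Tian and Yener [4] later approximated the symmetric capacity of the Type-II model. We know of no proof of the main result simpler than that in [1].

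That proof starts from four multi-letter bounds per user and from a Han–Kobayashi type region [6] with eight partial rates and sixteen constraints. It projects the region twice by Fourier–Motzkin elimination and derives three separate sum-rate converses. It also imports Ahlswede's limiting expression for the IC capacity region [7] and the worst-case noise theorem [8].

The present proof draws on two lines of work. The first concerns the removal of an edge from a network. For an edge entering a terminal, the chain rule and an outer code suffice [9], and the outer code on blocks goes back to [7]. For other edges one can condition on a variable that leaves the sources independent [10]. The second line concerns elementary tools for the IC. We use Sato's degradation argument [14], a version of the maximum entropy argument of Annapureddy and Veeravalli [11, Lemma 4], and non-unique decoding of single-layer codebooks [12], [13]. The relaying strategy is a special case of the one in [1].

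Our contribution is to reduce the main result to one outer bound and one inner bound of the same shape. The key observation is that the two inputs remain independent given *everything the relay hears*. The cuts before and after the relay can therefore be treated by the same calculation. The complete proof consists of Appendices A and B and three short deductions in Section III-C. It assumes only Fano's inequality, basic properties of mutual information, the Gaussian maximum entropy bound and the point-to-point Gaussian coding theorem. No result of [1] is used, and its auxiliary inner and outer bounds are bypassed rather than reproved.

Section II describes the models. Sections III and IV treat Type-I and Type-II, and Section V concludes. Proposition numbers in [1] refer to its arXiv version.

*Notation:* $C(x)=\frac12\log_2(1+x)$ and $x^+=\max\{x,0\}$. The indices satisfy $\{i,j\}=\{1,2\}$. Rates are nonnegative, signals are whole blocks, and integer rounding is ignored.

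## II. System Models

Source $S_i$ sends a uniform message $W_i$ of $nR_i$ bits to destination $D_i$, and the two messages are independent. In $n$ uses of the IC,

$$Y_i=X_i+a_{ji}X_j+Z_i,\qquad E\|X_i\|^2\le nP_i,\quad P_i>0. \tag{1}$$

All noise samples, here and below, are independent standard Gaussians. Define

$$M_i=C(P_i+a_{ji}^2P_j),\qquad N_i=M_i-C(a_{ji}^2P_j),\qquad G_i=\big[C(P_j)-C(a_{ji}^2P_j)\big]^+. \tag{2}$$

Thus $M_i$ is the multiple access sum rate at $D_i$, and $N_i=C\big(P_i/(1+a_{ji}^2P_j)\big)$ is the rate obtained by treating interference as noise. The term $G_i$ vanishes when $|a_{ji}|\ge1$.

In the relay band (OBRC), $S_i$ transmits $X_{iR}$. Both $X_i$ and $X_{iR}$ are functions of $W_i$. The relay observes $T$ and transmits a function of it. Destination $D_i$ receives $V_i$ from the relay and decodes from $(Y_i,V_i)$. Powers on the OBRC are measured per use of the link concerned, as in the rate formulas of [1].

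### A. IC-OBR Type-I

Here $T=(T_1,T_2)$. The link $T_i=b_iX_{iR}+Z_{iR}$ is used $\eta_{iR}n$ times with power $P_{iR}$. The link $V_i=c_iX_{Ri}+Z_{Ri}$ is used $\eta_{Ri}n$ times with power $P_{Ri}$. Their capacities per IC use are

$$A_i=\eta_{iR}C(b_i^2P_{iR}),\qquad B_i=\eta_{Ri}C(c_i^2P_{Ri}).$$

Put

$$m_i=\min\{A_i,B_i\},\qquad e_i=\min\{B_i-m_i,\ A_j-m_j\}. \tag{3}$$

The relay can carry rate $m_i$ from $S_i$ to $D_i$. Once it does so for both pairs, the *excess rate* $e_i$ remains available from $S_j$ to $D_i$.

### B. IC-OBR Type-II

Here $T=b_1X_{1R}+b_2X_{2R}+Z_R$ has $\eta_{MAC}n$ samples, with source powers $P_{iR}$. The outputs $V_i=c_iX_R+Z_{Ri}$ have $\eta_{BC}n$ samples, with relay power $P_R$. These bandwidths and powers are positive.

### C. Achievable Rates for Fixed and Variable OBRC Bandwidth Allocation

The capacity region $\mathcal C$ is the closure of the set of rate pairs attainable with vanishing average error probability. Without the relay it is denoted $\mathcal C_{IC}$. The bandwidth fractions are fixed except in Section III-D, where they may be chosen freely subject to their sum being $\eta$.

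## III. Analysis of IC-OBR Type-I

### A. Outer Bound

**Proposition 1 (Outer bound):** For any sequence of codes achieving $(R_1,R_2)$, the inputs $X_1,X_2$ are independent given $T$, and for some $\epsilon_n\to0$,

$$n(R_i-B_i-\epsilon_n)\le I(X_i;Y_i), \tag{4a}$$

$$n(R_i-A_i-\epsilon_n)\le I(X_i;Y_i|T). \tag{4b}$$

Moreover, for $i=1,2$,

$$R_i\le m_i+C(P_i),\qquad R_1+R_2\le m_1+m_2+M_i+e_i+G_i. \tag{5}$$

*Proof:* Appendix A.

### B. Achievable Rate Region

All decoding on the IC rests on the following standard fact.

**Lemma 1 (Random codebooks):** Fix a law $p(q)p(x|q)p(x'|q)p(y|x,x',q)$ with $I(X,X';Y|Q)<\infty$. Draw $Q^k$ i.i.d. and reveal it to all terminals. Given $Q^k$, independently draw $2^{kr}$ codewords from $\prod p(x|q)$ and $2^{kr'}$ codewords from $\prod p(x'|q)$. Send one of each over the memoryless channel. The index of the first can be decoded, with average error probability tending to zero as $k\to\infty$, if either

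- (a) $r<I(X;Y|Q)$, or
- (b) $r<I(X;Y|X',Q)$ and $r+r'<I(X,X';Y|Q)$.

**Proposition 2 (Achievable rate region):** A pair $(R_1,R_2)$ belongs to $\mathcal C$ if, for each $i$, at least one of the following holds:

$$R_i\le m_i+N_i; \tag{6a}$$

$$R_i\le m_i+C(P_i)\quad\text{and}\quad R_1+R_2\le m_1+m_2+M_i+e_i. \tag{6b}$$

It is attained by signal relaying at rates $m_i$ and interference forwarding at rates at most $e_i$.

*Proof of Lemma 1 and Proposition 2:* Appendix B.

**Remark 1:** Conditions (5) and (6b) differ only by $G_i$. In particular, if $|a_{12}|,|a_{21}|\ge1$, they give the capacity region for all values of the four link capacities.

### C. Capacity Results for Fixed OBRC Bandwidth Allocation

#### 1) Bottleneck Regimes

Let $\mathcal R_n$ be the closure of the set of pairs satisfying $r_i\le\frac1nI(X_i;Y_i)$, $i=1,2$, for some independent $X_1,X_2\in\mathbb R^n$ that meet the power constraints.

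**Proposition 3 (Bottleneck regimes):** Suppose that $B_i\le A_i$ for both $i$, or that $A_i\le B_i$ for both $i$. Then, for all cross gains,

$$\mathcal C=\mathcal C_{IC}+\big([0,m_1]\times[0,m_2]\big),\qquad\text{where }\ \mathcal C_{IC}=\lim_{n\to\infty}\mathcal R_n. \tag{7}$$

Separable signal relaying attains this region.

*Proof:* Running an IC code alongside the two relay paths gives the inclusion "$\supseteq$".

Conversely, take codes achieving $(R_1,R_2)$. Let $Q$ be constant in the first regime and let $Q=T$ in the second. By (4),

$$R_i-m_i-\epsilon_n\le\tfrac1nI(X_i;Y_i|Q),\qquad i=1,2.$$

Now discard the relay and regard $n$ uses of the IC as one letter. Since $X_1,X_2$ are independent given $Q$, Lemma 1(a) applies at both destinations, with $Q^k$ drawn in advance as part of the code. Hence the pair of right-hand sides lies in $\mathcal C_{IC}$. This region is closed, so it contains $((R_1-m_1)^+,(R_2-m_2)^+)$.

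The same use of Lemma 1(a) gives $\mathcal R_n\subseteq\mathcal C_{IC}$. Bound (4a) with $B_i=0$ shows that every point of $\mathcal C_{IC}$ is a limit of points of $\mathcal R_n$. $\square$

The first regime gives both forms of [1, Prop. 3]. The second is not treated there.

#### 2) Excess Rate Regime

Assume now that

$$A_1\le B_1,\qquad B_2\le A_2. \tag{8}$$

Then $m_1=A_1$, $m_2=B_2$ and $e_2=0$. The rate $e_1=\min\{B_1-A_1,A_2-B_2\}$ is called $R_{ex_{21}}$ in [1].

**Proposition 4 (Excess rate regime, strong interference):** Under (8), let $|a_{12}|\ge1$ and suppose that

$$|a_{21}|\ge1\qquad\text{or}\qquad M_1+e_1\ge\min\{M_2,\ C(P_1)+C(P_2)\}. \tag{9}$$

Then the capacity region is

$$R_1\le C(P_1)+A_1,\quad R_2\le C(P_2)+B_2,\quad R_1+R_2\le\min\{M_2,M_1+e_1\}+A_1+B_2. \tag{10}$$

It is attained by signal relaying together with interference forwarding.

*Proof:* Region (10) is (6b) for both $i$. As $G_2=0$, it differs from (5) only by the term $G_1$. Under the first alternative in (9), $G_1=0$. Under the second, the sum constraint for $i=1$ is redundant in both regions. $\square$

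**Remark 2:** Part (i) of [1, Prop. 4] is the case $e_1\ge M_2-M_1$. Part (ii) is the case $e_1=B_1-A_1\le M_2-M_1$, in which the sum bound reads $M_1+B_1+B_2$.

The proof of part (ii) in [1] uses $a_{21}\ge1$. A footnote there asserts this inequality, but the printed hypotheses do not imply it, and it cannot be dropped. For example, take $A_i=B_i$, $a_{12}=1$ and $a_{21}=0$. Treating interference as noise gives the sum rate $C(P_1+P_2)+B_1+B_2$, which exceeds $M_1+B_1+B_2$.

Appendix C shows that (10) is strictly smaller than $\mathcal C$ whenever (9) fails. Proposition 4 therefore covers every instance in which the printed statement is true.

**Proposition 5 (Excess rate regime, mixed interference):** Under (8), let $|a_{12}|\le1$ and put

$$K=C(P_1)+C\Big(\frac{P_2}{1+a_{12}^2P_1}\Big).$$

If $e_1\ge K-M_1$, the sum capacity is $K+A_1+B_2$. It is attained by signal relaying together with interference forwarding.

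*Proof:* We have $K=C(P_1)+N_2=M_2+G_2$, so the converse is (5) with $i=2$. The pair $(A_1+C(P_1),\,B_2+N_2)$ satisfies (6b) for $i=1$ and (6a) for $i=2$. $\square$

This is [1, Prop. 5], and it completes the main result.

**Remark 3:** Apply (5) to the IC alone, and note that the OBRC alone carries at most $m_i$ for pair $i$. Every separable scheme thus has sum rate at most $m_1+m_2+M_1+G_1$. If $|a_{21}|\ge1$ and the sum capacity in Proposition 4 or 5 exceeds $A_1+B_2+M_1$, non-separable operation is therefore necessary.

### D. Capacity Results for Variable OBRC Bandwidth Allocation

Let $\beta_i=C(b_i^2P_{iR})$ and $\gamma_i=C(c_i^2P_{Ri})$. Put $\theta_i=(1/\beta_i+1/\gamma_i)^{-1}$, with $\theta_i=0$ if $\beta_i\gamma_i=0$.

**Proposition 6 (Variable allocation):** Let $P_1=P_2=P$ and $a_{12}=a_{21}=a$ with $|a|\ge1$. The sum capacity is

$$\min\{C(P+a^2P),\,2C(P)\}+\eta\max\{\theta_1,\theta_2\},$$

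and signal relaying attains it.

*Proof:* By (3), $e_1>0$ requires $B_1>A_1$, while $e_2>0$ requires $A_1>B_1$. Hence one of them is zero. By Remark 1, a fixed allocation has sum capacity $m_1+m_2+\min\{C(P+a^2P),2C(P)\}$. The last term is the sum capacity of the IC alone, so signal relaying suffices. Path $i$ needs bandwidth $m_i/\theta_i$ to carry rate $m_i$. The largest value of $m_1+m_2$ is thus $\eta\max_i\theta_i$. $\square$

**Remark 4:** The hypotheses of [1, Prop. 6] include $\beta_1=\gamma_1\ge2\gamma_2$, which gives $\max_i\theta_i=\gamma_1/2$. The value $C(P+a^2P)+\eta\gamma_1/2$ stated there is therefore correct exactly when $a^2\le1+P$.

## IV. Analysis of IC-OBR Type-II

This section is not needed for the main result. Write

$$A_i=\eta_{MAC}C(b_i^2P_{iR}),\qquad A=\eta_{MAC}C(b_1^2P_{1R}+b_2^2P_{2R}),\qquad B_i(\xi)=\eta_{BC}C(c_i^2\xi P_R).$$

Let $\xi^*\in[0,1]$ maximize

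$$\Phi(\xi)=\min\{A_1,B_1(\xi)\}+B_2(1)-B_2(\xi).$$

**Proposition 7 (Mixed interference):** If $|a_{12}|\le1$, the sum capacity is at most $K+\Phi(\xi^*)$. Moreover:

- (i) If $M_1\ge K$ and $A-A_1\ge B_2(1)-B_2(\xi^*)$, separable signal relaying attains this bound.
- (ii) For every $a_{21}$, the sum capacity tends to $K+A_1+B_2(1)$ as $b_2,c_1\to\infty$.

*Proof:* Appendix D.

**Remark 5:** The condition $M_1\ge K$ means $a_{21}^2\ge(1+P_1)/(1+a_{12}^2P_1)$, so part (i) contains [1, Prop. 9]. If $|c_1|\ge|c_2|$ and $A_1\ge B_1(1)$, then $\Phi$ is nondecreasing, and taking $\xi^*=1$ gives [1, Prop. 8]. Part (ii) is the capacity statement of [1, Prop. 10].

**Proposition 8 (Strong interference):** If $|a_{12}|,|a_{21}|\ge1$, the capacity region is contained in

$$R_i\le C(P_i)+A_i\quad(i=1,2),\qquad R_1+R_2\le\min\{M_1,M_2\}+A,$$

and it tends to this region as $c_1,c_2\to\infty$.

*Proof:* Appendix E.

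This is the capacity statement of [1, Prop. 11], obtained here without a capacity theorem for MIMO interference channels.

## V. Concluding Remarks

For the Type-I model, the two cuts around the relay account for all the capacity results of [1]. When the same cut is the smaller one for both users, the relay simply translates the capacity region of the IC. Otherwise the excess rate relaxes one sum constraint at one destination. For Type-II the inputs need not remain independent given the relay's observation, so (4b) does not carry over in the same form.

## Appendix

### A. Proof of Proposition 1

*The two cuts.* Fano's inequality gives $n(R_i-\epsilon_n)\le I(W_i;Y_i,V_i)$. The Markov chain $(W_i,Y_i)\to X_{Ri}\to V_i$ gives $I(W_i;V_i|Y_i)\le I(X_{Ri};V_i)\le nB_i$. Hence

$$I(W_i;Y_i,V_i)=I(W_i;Y_i)+I(W_i;V_i|Y_i)\le I(X_i;Y_i)+nB_i.$$

The pairs $(W_1,T_1)$ and $(W_2,T_2)$ are independent, so $W_1,W_2$ remain independent given $T$. The Markov chain $(W_i,Y_i)\to T\to V_i$ then gives

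$$I(W_i;Y_i,V_i)\le I(W_i;Y_i,T)=I(W_i;T_i)+I(W_i;Y_i|T)\le nA_i+I(X_i;Y_i|T).$$

This proves (4).

*The linear estimate.* Let $Q$ be the constant $0$ or $T$. Put $f_j^Q(a)=I(X_j;aX_j+Z|Q)$, where $Z$ is fresh standard Gaussian noise. We claim that

$$f_j^Q(1)-f_j^Q(a)\le n\big[C(P_j)-C(a^2P_j)\big]^+. \tag{11}$$

For $|a|\ge1$ this is data processing. For $|a|<1$, take further fresh noise $Z'$ and set

$$F=X_j+Z,\qquad F'=aF+\sqrt{1-a^2}\,Z'.$$

Then $F'$ is $aX_j$ plus independent standard noise. Let $s=1+P_j$, $t=1+a^2P_j$ and $\lambda=as/t$. Since $t=a^2s+1-a^2$,

$$\tfrac1nE\|F-\lambda F'\|^2\le(1-\lambda a)^2s+\lambda^2(1-a^2)=(1-a^2)\,s/t.$$

The maximum entropy bound now gives (11):

$$\begin{aligned}f_j^Q(1)-f_j^Q(a)&=h(F|Q)-h(F'|Q)=h(F|F',Q)-h(F'|F,Q)\\&\le h(F-\lambda F')-h\big(\sqrt{1-a^2}\,Z'\big)\le\tfrac n2\log_2(s/t).\end{aligned}$$

*The rate bounds.* Because $X_1,X_2$ are independent given $Q$, and $Q\to X_j\to X_j+Z$ is a Markov chain,

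$$I(X_j;Y_j|Q)\le I(X_j;Y_j|X_i,Q)=f_j^Q(1)\le f_j^0(1)\le nC(P_j). \tag{12}$$

Also $I(X_1,X_2;Y_i|Q)\le h(Y_i)-h(Z_i)\le nM_i$, since the variances of the independent terms in (1) add. By the chain rule and (11),

$$I(X_i;Y_i|Q)=I(X_1,X_2;Y_i|Q)-f_j^Q(a_{ji})\le n(M_i+G_i)-f_j^Q(1). \tag{13}$$

By (4) and (12), $n(R_j-m_j-\epsilon_n)\le f_j^0(1)\le nC(P_j)$, which gives the individual bounds in (5). Adding (4a) for user $i$ and using (13) with $Q=0$ gives one sum bound. Adding (4b) for both users and using (12) and (13) with $Q=T$ gives another. Together they read

$$R_1+R_2\le M_i+G_i+\min\{B_i+m_j,\ A_1+A_2\}.$$

Finally, $m_1+m_2+e_i=\min\{B_i+m_j,\ m_i+A_j\}$ by (3). The two minima are identical if $m_i=A_i$, and both equal $B_i+m_j$ if $m_i=B_i$. $\square$

### B. Proof of Lemma 1 and Proposition 2

*Lemma 1.* For (b), accept an index $w$ if, for some $w'$, the codewords $x(w)$ and $x'(w')$ satisfy

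$$\prod_{t=1}^k\frac{p(y_t|x_t,x_t',q_t)}{p(y_t|x_t',q_t)}>2^{k(r+\delta)}\quad\text{and}\quad\prod_{t=1}^k\frac{p(y_t|x_t,x_t',q_t)}{p(y_t|q_t)}>2^{k(r+r'+\delta)}.$$

For small $\delta>0$, the transmitted pair passes with probability tending to one, by the law of large numbers. If $w$ is wrong and $w'$ is right, the first product has mean at most one. If both are wrong, the second product has mean at most one. By Markov's inequality and the union bound, a wrong $w$ is accepted with probability at most $2\cdot2^{-k\delta}$.

Part (a) is part (b) with a constant second input and $r'=0$, after the randomly drawn interfering codeword is absorbed into the channel. $\square$

In each application we obtain a deterministic code in the usual way. The energy of a transmitted codeword exceeds $1+\delta$ times its budget with vanishing probability. Replace such codewords by zero and count them as errors. Then fix a good realization of $Q^k$ and the codebooks, and lengthen the block by a factor $1+\delta$ with idle symbols. The power constraints now hold, and the rate loss vanishes with $\delta$.

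*Proposition 2.* Put $r_i=(R_i-m_i)^+$. It suffices to approach $(m_1+r_1,m_2+r_2)$. All rates below are scaled by $1-\delta$ to make the required inequalities strict.

Source $S_i$ sends $nr_i$ bits over the IC with one Gaussian codebook of power $P_i$. It sends $nm_i$ further bits to $D_i$ through the relay. It also sends the first $n\min\{r_i,e_j\}$ of its IC bits to $D_j$ through the relay. The relay decodes and forwards, which is possible because $m_i+e_j\le A_i$ and $m_i+e_i\le B_i$ by (3).

Destination $D_i$ now faces an interfering subcodebook of rate $(r_j-e_i)^+$. If $r_i=0$, it has nothing to decode on the IC, so assume $r_i>0$. Under (6a), Lemma 1(a) applies. Under (6b), we have

$$r_i\le C(P_i),\qquad r_i+(r_j-e_i)^+\le M_i.$$

Indeed, the second inequality is the sum constraint in (6b) when $r_j>e_i$, and it follows from $C(P_i)\le M_i$ otherwise. Lemma 1(b) therefore applies. $\square$

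### C. Necessity of Condition (9)

Assume (8) and $|a_{12}|\ge1$, and suppose that (9) fails. Choose $0<r_i<C(P_i)$ with $r_1+r_2=M_1+e_1<M_2$.

Modify the scheme of Appendix B by adding a private layer, as in [6]. Source $S_2$ moves a small power $u>0$ to an independent Gaussian codeword of rate $C(u)$. It also lowers $r_2$ by $\Delta=C(a_{21}^2u)$. Both destinations initially treat the new codeword as noise.

At $D_1$, the bound $M_1$ falls by exactly $\Delta$, which the reduction of $r_2$ offsets. The strict inequality $r_1<C(P_1)$ survives a small perturbation. Hence $D_1$ still decodes.

At $D_2$, the inequalities $r_1<C(a_{12}^2P_1)$, $r_2<C(P_2)$ and $r_1+r_2<M_2$ are strict at $u=0$, so they also survive. By Lemma 1(b), applied in both orders, $D_2$ recovers both original codewords. It subtracts them and decodes the new one.

The resulting sum rate exceeds the bound in (10) by $C(u)-C(a_{21}^2u)>0$. $\square$

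### D. Proof of Proposition 7

*Converse.* As in [1], we follow Bergmans [15]. We use the conditional entropy power inequality [16, Ch. 2]: if $F,F'\in\mathbb R^k$ have conditional densities and are independent given $U$, then

$$2^{2h(F+F'|U)/k}\ge2^{2h(F|U)/k}+2^{2h(F'|U)/k}.$$

Let $U=(Y_1,W_2)$ and $J_i=I(X_R;V_i|U)$. Inequality (13) with $Q=0$ needs only independent inputs that meet the power constraints. It gives $I(W_1;Y_1|W_2)+I(W_2;Y_2)\le nK$. By Fano's inequality,

$$n(R_1+R_2-\epsilon_n)\le nK+I(W_1;V_1|U)+I(W_2;V_2|Y_2).$$

By data processing, $I(W_1;V_1|U)$ is at most $J_1$ and at most $I(W_1;T|U)\le nA_1$.

Given $W_2$, the output $Y_2$ is a stochastically degraded version of $Y_1$, and the IC noises are independent of the messages and the relay band. Hence $h(V_2|Y_2,W_2)\ge h(V_2|U)$, so $I(W_2;V_2|Y_2)\le nB_2(1)-J_2$. Therefore

$$n(R_1+R_2-K-\epsilon_n)\le\min\{nA_1,J_1\}+nB_2(1)-J_2. \tag{14}$$

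If $|c_1|\le|c_2|$, then $J_1\le J_2$, and the right side of (14) is at most $n\Phi(0)$.

Otherwise write $J_1=nB_1(\xi)$ with $\xi\in[0,1]$, and let $\rho=c_2/c_1$ and $k=\eta_{BC}n$. Given $U$, the vector $V_2$ has the law of $\rho V_1+\sqrt{1-\rho^2}\,Z'$. Thus

$$2^{2J_2/k}\ge\rho^22^{2J_1/k}+1-\rho^2=1+c_2^2\xi P_R.$$

So $J_2\ge nB_2(\xi)$, and the right side of (14) is at most $n\Phi(\xi)$.

*Achievability.* We use two textbook facts [16, Chs. 4–5]. The multiple access phase supports the rate pair $(A_1,A-A_1)$. If $|c_1|\ge|c_2|$, the broadcast phase supports $(B_1(\xi),B_2(1)-B_2(\xi))$.

For (i), the IC alone carries sum rate $K$, by Proposition 5 with no relay. The relay decodes and forwards the pair

$$\big(\min\{A_1,B_1(\xi^*)\},\ B_2(1)-B_2(\xi^*)\big).$$

This also works when $|c_1|<|c_2|$, because then $\xi^*=0$ and only $D_2$ is served.

For (ii), take $\xi=1/|c_1|$. Then $A-A_1\to\infty$, $B_1(\xi)\to\infty$ and $B_2(\xi)\to0$. Use the IC at rates $(C(P_1),N_2)$, with $D_2$ treating interference as noise. For large $b_2,c_1$, the relay can carry fresh data at rates $(A_1,B_2(1)-B_2(\xi))$ and also give $D_1$ the whole index of $X_2$. The sum rate tends to $K+A_1+B_2(1)$. This matches the converse, since $\Phi\le A_1+B_2(1)$. $\square$

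### E. Proof of Proposition 8

Give $T$ to both destinations. Then

$$n(R_i-\epsilon_n)\le I(W_i;Y_i,T|W_j)\le n\big(C(P_i)+A_i\big).$$

Given $W_i$, the pair $(Y_j,T)$ is a stochastically degraded version of $(Y_i,T)$, because $|a_{ji}|\ge1$. As in [14],

$$n(R_1+R_2-\epsilon_n)\le I(W_i;Y_i,T)+I(W_j;Y_j,T|W_i)\le I(W_1,W_2;Y_i,T)\le n(M_i+A).$$

For achievability, the relay applies a fixed finite quantizer to each sample of $T$. For large $c_1,c_2$, it can deliver the result $\hat T$ to both destinations.

Regard $\ell$ uses of the IC together with $\lfloor\eta_{MAC}\ell\rfloor$ multiple access uses as one letter, and use independent Gaussian inputs. Apply Lemma 1(b) at $D_i$ to the output $(Y_i,\hat T)$. Mutual information converges along nested finite quantizers that generate the Borel sets. Hence, as $\ell$ grows and the quantizer is refined, the two bounds of the lemma divided by $\ell$ tend to $C(P_i)+A_i$ and $M_i+A$. $\square$
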